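# A Feller test and a martingale criterion for rough Volterra equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic tests for the explosion of stochastic Volterra equations with fractional kernel and multiplicative noise, and for the martingale property of the associated stochastic exponentials. Unlike a one-dimensional diffusion, such an equation can explode with no drift. For a regularly varying diffusion coefficient $\sigma$, this happens exactly when $\int^\infty (y/\sigma(y))^{1/(2H)-1}dy<\infty$, so the critical growth exponent is $1/(1-2H)$. We deduce that the price in the quadratic rough Heston model is a strict local martingale on every horizon, and that the rough 3/2 model is non-explosive if and only if $H\ge1/6$.

## 1. Introduction

Fix $H\in(0,\frac12)$, $\alpha=H+\frac12$ and $K(t)=t^{\alpha-1}/\Gamma(\alpha)$. For locally Lipschitz $\mu,\sigma:\mathbb R\to\mathbb R$, the equation
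$$Y_t=x_0+\int_0^tK(t-s)\big(\mu(Y_s)\,ds+\sigma(Y_s)\,dW_s\big)\tag{1}$$
has a unique continuous solution up to $\zeta=\lim_n T_n$, where $T_n=\inf\{t:|Y_t|\ge n\}$. Call $Y$ **conservative** if $\zeta=\infty$ a.s., and **explosive** if $P(\zeta\le T)>0$ for every $T>0$.

Let $W'$ be a Brownian motion with correlation $\rho$ to $W$. Let $b$ be continuous, with $b\sigma$ locally Lipschitz. We ask when
$$Z_t=\exp\Big(\int_0^tb(Y_s)\,dW'_s-\tfrac12\int_0^tb(Y_s)^2ds\Big)$$
is a true martingale. If $Z$ is an asset price, this asks whether the model is free of bubbles.

### Previous results

For one-dimensional diffusions ($K\equiv1$), Mijatović and Urusov [MU] answered the question with explicit integrals. For conservative $Y$, their answer is Feller's test applied to the drift
$$\tilde\mu=\mu+\rho b\sigma .$$
Bayraktar and Xing [BX] recently obtained exact criteria for classes of multidimensional diffusions. The solution of (1) is in general neither Markov nor a semimartingale, and much less is known about it.

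* For **additive noise**, Gassiat [G] proved strict local martingality under a fractional Osgood condition, building on the deterministic test of [BY].
* For **nonsingular kernels**, Bondi and Pulido [BP] gave a necessary condition and a sufficient condition for non-explosion. They describe the fractional kernel with multiplicative noise as "completely open".
* Guyon, Jeannin and Jourdain [GJJ] gave **sufficient** conditions for martingality that allow rough kernels; see also [RL]. Their strict local martingale results, including the one for the quadratic Heston model, need smooth kernels. They state that these results are "strongly expected to extend to rough kernels".

### Results

Put $\gamma_c=1/(1-2H)$. We use two hypotheses. The first ensures that $Y\ge0$.

**(P)** $x_0>0$, $\sigma(0)=0\le\mu(0)$, and $\sigma>0$ on $(0,\infty)$.

**(R)** $\sigma$ is regularly varying at $+\infty$ with index $\gamma>1$. If $\gamma=\gamma_c$, then $\sigma(y)/y^{\gamma_c}$ is asymptotically equivalent to a monotone function.

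Define
$$\tau(y)=\Big(\frac y{\sigma(y)}\Big)^{1/H},\qquad \kappa(y)=\frac{\mu(y)\tau(y)^\alpha}{y},\qquad \mathcal S=\int_1^\infty\tau(y)^{1-\alpha}dy .$$
The noise needs time about $\tau(y)$ to move $Y$ from $y$ to $2y$. The number $\kappa(y)$ measures the relative effect of the drift over that time.

**Theorem 1 (superlinear noise).** Assume (P) and (R). There is $\kappa^*<\infty$, depending only on $H$ and $\sigma$, such that the following hold, with limits taken as $y\to\infty$.

(a) If $\kappa(y)=O(y^{-\varepsilon_0})$ for some $\varepsilon_0>0$, then $Y$ is explosive when $\mathcal S<\infty$ and conservative when $\mathcal S=\infty$.

(b) If $\liminf\kappa>\kappa^*$, then $Y$ is explosive.

(c) If $\limsup\kappa<-\kappa^*$, then $Y$ is conservative.

**Theorem 2 (noise of linear growth).** Suppose $\sigma(y)=O(y)$ as $y\to+\infty$. Let $f>0$ be regularly varying, and put $\mathcal O=\int^\infty(y/f(y))^{1/\alpha}\,dy/y$.

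(a) If $\sigma\neq0$ on $[x_0,\infty)$, $\mu\ge f$ near $+\infty$ and $\mathcal O<\infty$, then $Y$ is explosive. Hypothesis (P) is not needed.

(b) If (P) holds, $\mu\le f$ near $+\infty$ and $\mathcal O=\infty$, then $Y$ is conservative.

**Theorem 3 (martingale criterion).** Let $Y$ be conservative. Apply Theorems 1 and 2 with $\tilde\mu$ in place of $\mu$, so that $\kappa$ becomes $\kappa+\rho b\sqrt\tau$. In each conservative case, $Z$ is a martingale. In each explosive case, $EZ_T<1$ for every $T>0$.

For power laws $\sigma\sim\nu y^\gamma$ and $\mu\sim ay^\beta$ satisfying (P), put $p=\gamma+\frac{\gamma-1}{2H}$. The theorems give the following classification.

| Regime | Behaviour |
|---|---|
| $\gamma\le1$ | explosive iff $a>0$ and $\beta>1$ |
| $\gamma>1$, $\beta<p$ (or $\mu=0$) | explosive iff $\gamma>1/(1-2H)$ |
| $\gamma>1$, $\beta>p$ | explosive iff $a>0$ |
| $\gamma>1$, $\beta=p$ | explosive for large $a$, conservative for large $-a$ |

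The test also resolves logarithmic corrections. If $\mu=0$ and $\sigma\sim y^{\gamma_c}(\log y)^r$, then $Y$ is explosive iff $r>2H/(1-2H)$.

### Applications

Below, $\nu>0$ and $\lambda,\lambda',\theta\ge0$.

1. **Quadratic rough Heston** [GJR]. Here $\mu=\lambda(\theta-y)$, $b=\sqrt{a_0+a_1(y-a_2)^2}$ with $a_0,a_1>0$, and $\sigma=\nu b$. The coefficients are Lipschitz, so $Y$ is conservative, while $\tilde\mu\sim\rho\nu a_1y^2$. Apply Theorem 2(a), after the reflection $y\mapsto-y$ if $\rho<0$. Then $EZ_T<1$ for all $T>0$, $\rho\ne0$ and $H$. This confirms the expectation of [GJJ] for this model.

2. **Rough 3/2.** Here $\mu=\lambda y(\theta-y)$, $\sigma=\nu y^{3/2}$ and $b=\sqrt y$. Since $p>2$, $Y$ is conservative iff $H\ge1/6$. In that case $Z$ is a martingale for all parameter values, in contrast with the classical 3/2 model.

3. **Rough CEV volatility.** Let $\mu=\lambda(\theta-y)$, $\sigma=\nu y^\gamma$ and $b=y^r$, with $\gamma\ge1$ and $r>0$. Then $Y$ is conservative iff $\gamma\le\gamma_c$. In that range, $Z$ is a martingale if $\rho\le0$ or $r<\frac{\gamma-1}{2H}$. It is a strict local martingale if $\rho>0$ and $r>\frac{\gamma-1}{2H}$. (The case $\rho\le0$ uses the comparison principle of Section 2.)

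4. **Quadratic drift.** Let $\mu=(\lambda+\lambda'y)(\theta-y)$, $\sigma=\nu y$ and $b=y$. Then $Z$ is a martingale iff $\rho\nu\le\lambda'$. This is the threshold studied in [RL].

### Scope and method

We do not find the critical constant on the line $\beta=p$. More generally, we do not decide every case in which $\kappa$ is bounded but not polynomially small. We also do not treat superlinear $\sigma$ of index 1, or $Z$ for explosive $Y$.

The integral $\mathcal S$ plays the role of Feller's scale function at infinity. Section 5 shows that reaching height $y$ forces the semimartingale driving (1) to rise by an amount of order at least $\int_1^y\tau^{1-\alpha}$. Section 4 shows that a bounded rise can produce explosion when $\mathcal S<\infty$.

The exponent $\gamma_c$ is an analogue of Mueller's exponent $3/2$ for the stochastic heat equation [Mu, Sa], although we do not use those results. We borrow Williams's last-passage decomposition, Peierls's counting argument, the touching argument for nonlocal equations [CS], and the link between maxima and martingale defects [ELY].

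## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line. We use the uniform convergence theorem and Potter's bounds for regularly varying functions [BGT, Ch. 1]. A function is *almost increasing* if $f(x)\le Cf(x')$ whenever $x\le x'$; *almost decreasing* is defined similarly.

### Comparison and change of measure

We use two results for systems with kernel $K$.

* Globally Lipschitz coefficients give a unique continuous strong solution [ALP, Thm 3.3].
* Suppose the coefficients are continuous with linear growth. Suppose also that on each face $\{x_i=0\}$ the $i$-th drift is nonnegative and the $i$-th diffusion coefficient vanishes. Then there is an $\mathbb R_+^d$-valued weak solution from every point of $\mathbb R^d_+$ [ALP, Thm 3.6].

By truncation, these give the solution of (1) up to $\zeta$, and $Y\ge0$ under (P). Applying them to $(Y^1,Y^2-Y^1)$ gives the **comparison principle**: under (P), with the same $\sigma$ and $x_0$, $\mu_1\le\mu_2$ implies $\zeta_1\ge\zeta_2$.

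The next lemma is standard.

**Lemma 4.** Let $\tilde\zeta$ be the explosion time for $(\tilde\mu,\sigma)$. Then $P(\tilde\zeta>T)=E[Z_T;\zeta>T]$. Moreover, if $P(\zeta\le T,\ \int_0^\zeta b(Y)^2dt<\infty)>0$, then $P(\tilde\zeta\le T)>0$.

*Proof.* Girsanov's theorem up to $T\wedge T_n$ and uniqueness give
$$P(\tilde T_n>T)=E[Z_T;T_n>T],\qquad P(\tilde T_n\le T)=E[Z_{T_n};T_n\le T].$$
Use monotone convergence in the first identity. Use Fatou's lemma in the second, noting that $Z_{T_n}$ has a positive limit on $\{\int_0^\zeta b(Y)^2dt<\infty\}$. ∎

Thus **Theorem 3 follows from Theorems 1 and 2**. Taking $\rho=1$ and $b$ bounded also shows that changing $\mu$ on a compact subset of $\{\sigma\ne0\}$ does not affect whether $P(\zeta\le T)>0$.

### Pathwise identities

Put $M=\int_0^\cdot\sigma(Y)dW$ and $X=M+\int_0^\cdot\mu(Y)dt$. For $t\le0$, set $Y_t=x_0$, $X_t=M_t=0$ and $\mathcal F_t=\mathcal F_0$.

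Fix $\eta\in(1-\alpha,\frac12)$, and write $[F]_J$ for the $\eta$-Hölder seminorm of $F$ on $J$. For locally $\eta$-Hölder $F$, define
$$I_F(s,t)=K(t-s)(F_t-F_s)+\int_s^t|K'(t-r)|(F_t-F_r)\,dr.$$
By integration by parts, this is a continuous version of $\int_s^tK(t-r)dF_r$ for the semimartingales used below. It satisfies
$$|I_F(s,t)|\le C[F]_{[s,t]}(t-s)^{\eta+\alpha-1}.\tag{2}$$

Let $N$ be a Brownian integral with integrand bounded by $\bar\sigma$, and let $s$ be a stopping time. Then
$$[N]_{[s,s+v]}=\bar\sigma v^{1/2-\eta}\xi,\qquad E[e^\xi\mid\mathcal F_s]\le C,\qquad \sup_{s\le r\le s+v}|I_N(s,r)|\le C\bar\sigma v^H\xi,\tag{3}$$
where the first identity defines $\xi$. Indeed, $N_{s+\cdot}-N_s$ is a Brownian motion run with a $\bar\sigma^2$-Lipschitz clock, so scaling and Fernique's theorem apply.

Say that $F$ *drives* $w$ if, for some $t_0$, we have $F=0$ and $w$ constant on $(-\infty,t_0]$, and $w_t=w_{t_0}+I_F(t_0,t)$ afterwards. This relation is linear, and $X$ drives $Y$.

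Let $L(t)=t^{-\alpha}/\Gamma(1-\alpha)$. Since $L*K=1$, we have $F=L*(w-w_{t_0})$. Hence
$$F_t-F_s=\int_s^tL(t-r)w_r\,dr-\int_{-\infty}^s\big(L(s-r)-L(t-r)\big)w_r\,dr.\tag{4}$$
Solve this Abel equation for $w_{s+\cdot}$, using $\int_0^u\alpha(u-x)^{\alpha-1}(x+z)^{-\alpha-1}dx=\frac{u^\alpha}{z^\alpha(u+z)}$. The result is the classical restart formula
$$w_{s+u}=g^w_s(u)+I_F(s,s+u),\qquad g^w_s(u)=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{u^\alpha\, w_{s-z}}{z^\alpha(u+z)}\,dz.\tag{5}$$
The weight in this integral is a probability density. Write $g=g^Y$. Applying (5) to $X$ stopped at $s$ shows that $g_s(t-s)=x_0+\int_0^sK(t-r)dX_r$.

Under (P), define the *mass at scale $u$* by
$$A_t(u)=\int_0^uL(z)Y_{t-z}\,dz.$$
Since $Y\ge0$, formulas (4) and (5) give, for $0<v\le u$,
$$X_t-X_{t-v}\le A_t(u),\qquad g_t(v)\ge\frac{v^\alpha A_t(u)}{2\Gamma(\alpha)u}.\tag{6}$$

**Lemma 5.** Assume (P). Then $X_t\ge-Ct^{1-\alpha}$. Almost surely on $\{\zeta<\infty,\ \int_0^\zeta\mu^+(Y)dt<\infty\}$, we have $\langle M\rangle_\zeta<\infty$, and $A_t(u)$ and $g_t(u)$ are bounded in $t<\zeta$ for each fixed $u$.

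*Proof.* We have $0\le A_t(t)=X_t+x_0\int_0^tL$, which gives the first claim. On the stated event, the local martingale $M$ is therefore bounded below. By the Dambis–Dubins–Schwarz theorem, it is bounded and has finite quadratic variation. Hence $X$ and $A_t(t)$ are bounded. Both $A_t(u)$ and $g_t(u)$ are at most $C_u(x_0+A_t(t))$. ∎

### Scales

Under (P) and (R), define for small $u$
$$\ell(u)=\min\{y\ge1:\tau(y)\le u\},\qquad m(u)=\ell(u)u^{1-\alpha}.$$
The function $\ell$ is decreasing and regularly varying at $0$ with index $-H/(\gamma-1)$. Also,
$$\sigma(\ell(u))=\ell(u)u^{-H},\qquad u\,\sigma(\ell(u))^2=m(u)^2 .$$

For large $k$, put $u_k=4^{-k}$, $y_k=\ell(u_k)$ and $m_k=m(u_k)$. The ratio $y_{k+1}/y_k$ has a finite limit greater than 1, so
$$\mathcal S<\infty\iff\sum_km_k<\infty .$$

The index of $m$ at $0$ has the sign of $\gamma-\gamma_c$, and $y\tau(y)^{1-\alpha}=(y^{\gamma_c}/\sigma(y))^{(1-\alpha)/H}$. By (R), the sequence $(m_k)$ is therefore almost increasing or almost decreasing. If $\mathcal S<\infty$, then $\gamma\ge\gamma_c$, the function $m(u)$ is almost increasing, and $y\tau(y)^{1-\alpha}$ is almost decreasing on $[1,\infty)$.

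## 3. Explosion caused by the drift

Fix $R\ge2$. Consider an interval $J=[t,t+v]$ with $t\ge0$, together with a level $\lambda>0$. Put
$$N=\int 1_{\{s<\zeta,\ \lambda/8\le Y_s\le3R\lambda\}}dM_s.$$
Call $J$ **quiet** if $|I_N(t,r)|\le\lambda/4$ for all $r\in J$. Call it **ready** if $Y\ge0$ on $(-\infty,t]$ and $Y\ge\lambda$ on $[t-v/(4R),t]$.

**Lemma 6.** Suppose that
$$\mu\ge4R\lambda v^{-\alpha}\quad\text{on }[\lambda/8,3R\lambda].\tag{7}$$
If $t+v<\zeta$ and $J$ is ready and quiet, then $Y>0$ on $J$ and $Y\ge R\lambda$ on the second half of $J$.

*Proof.* Let $\phi_r=\lambda(\frac12+2R(r-t)/v)^+$. Its driver $\Phi=L*\phi$ satisfies $\Phi'=L*\phi'<4R\lambda v^{-\alpha}$ up to time $t+v$. Put
$$w_r=Y_r-I_N(t,r)1_{\{r>t\}}-\phi_r,$$
and let $F$ be its driver. Readiness gives $w\ge0$ on $(-\infty,t]$ and $w_t>0$.

Suppose $w$ has a first zero $r\in J$. Then $\lambda/4\le Y_r\le(2R+\frac34)\lambda$. So on a short interval $[r-h,r]$ the noise in $F$ cancels, and $dF=(\mu(Y)-\Phi')dt$. Thus $F$ is strictly increasing there, and $I_F(r-h,r)>0$. Since $g^w_{r-h}\ge0$, formula (5) gives $w_r>0$, a contradiction.

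Hence $Y>\phi-\lambda/4$ on $J$, which proves both claims. ∎

**Proof of Theorem 2(a).** Translate the state so that $x_0>0$ and $\sigma\ne0$ on $[0,\infty)$. The hypotheses persist with $f/2$ in place of $f$. Take
$$R=2,\qquad\lambda_k=2^kx_0,\qquad\theta_k=(\lambda_k/f(\lambda_k))^{1/\alpha}.$$
Then $\sum\theta_k<\infty$, and $\theta_{k+1}\le2\theta_k$ for large $k$.

Let $J_0,J_1,\dots$ be consecutive intervals starting at $0$, with levels $\lambda_k$ and lengths $v_k=\min(v,\Lambda\theta_k)$. Fix $\Lambda$ so large that (7) holds for all large $k$. For small $v$ we have $v_{k+1}\le2v_k$ for every $k$, and $\sum v_k\to0$ as $v\to0$. Given $v$, increase $\mu$ on a compact subset of $(0,\infty)$ so that (7) holds for every $k$. Lemma 4 allows this.

By (3) and Markov's inequality with exponent $1/H$, the interval $J_k$ fails to be quiet with probability at most $Cv_k$. Here $C$ does not depend on $\mu$ or $v$. So for small $v$, all the intervals are quiet with positive probability.

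On that event, suppose $\zeta>\sum v_k$. Since $J_0$ is ready, Lemma 6 shows inductively that every $J_k$ is ready. Then $Y$ is unbounded on $[0,\sum v_k]$, a contradiction. ∎

**Proof of Theorem 2(b).** For large $k$, let $S_k$ be the hitting time of $2^k$, and put
$$v_k=c\min\{1,(2^k/f(2^k))^{1/\alpha}\}.$$
On $[0,2^{k+1}]$ we have $\mu\le C\max\{2^k,f(2^k)\}$ and $\sigma\le C2^k$. Also $g_{S_k}\le2^k$. For small $c$, (3) and (5) therefore give
$$P(S_{k+1}-S_k\ge v_k\mid\mathcal F_{S_k})\ge\tfrac12\quad\text{on }\{S_k<\infty\}.$$
Hence $Ee^{-S_{k+1}}\le\frac12(1+e^{-v_k})Ee^{-S_k}$. Since $\sum v_k=\infty$, we obtain $Ee^{-\zeta}=0$. ∎

**Proof of Theorem 1(b).** Form a binary tree of intervals with root $[0,v_0]$. The two children of an interval are its last two eighths. Generation $k$ has length $v_k=8^{-k}v_0$. Give it the level
$$\lambda_k=\min\{R^kx_0,\ \ell(v_k/\epsilon)\},\qquad R=2\cdot8^{H/(\gamma-1)}.$$
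If $v_0/\epsilon$ is small, then $\lambda_0=x_0$ and $\lambda_{k+1}\le R\lambda_k$ for all $k$. Moreover, $\lambda_k=\ell(v_k/\epsilon)$ for all large $k$.

On $[0,3R\lambda_k]$ we have $\sigma\le C\lambda_k(\epsilon/v_k)^H$. By (3), we can fix $\epsilon$ so that each interval, conditionally on the past at its left endpoint, fails to be quiet with probability at most $1/8$.

For large $k$, we have $\mu\ge c\kappa^*\epsilon^\alpha\lambda_kv_k^{-\alpha}$ on $[\lambda_k/8,3R\lambda_k]$. This gives (7) if $\kappa^*$ is large. After changing $\mu$ on a compact subset of $(0,\infty)$, we may assume (7) for all $k$.

Suppose $\zeta>v_0$. By Lemma 6, an infinite ray of quiet intervals from the root would make $Y$ unbounded on $[0,v_0]$. So there is no such ray. By König's lemma, the first non-quiet intervals along the rays are the leaves of a finite full binary tree.

There are at most $4^{n-1}$ such trees with $n$ leaves, and the leaves of each have disjoint interiors. Successive conditioning gives
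$$P(\zeta>v_0)\le\sum_{n\ge1}4^{n-1}8^{-n}=\tfrac14 .$$
Since $v_0$ can be arbitrarily small, Lemma 4 completes the proof. ∎

## 4. A cascade caused by the noise

**Proposition 7.** Assume (P) and (R). Let $\mu$ be bounded, with $\mu\ge-\mu_-$ for a constant $\mu_-\ge0$. There is $u_*=u_*(H,\sigma,\mu_-)>0$, and for each $c_0>0$ there is $c=c(H,\sigma,\mu_-,c_0)>0$, with the following property.

Let $u\le u_*$ satisfy $c_0m(u)\ge\sqrt u$, and let $S$ be a bounded stopping time. On the event $\{S<\zeta,\ A_S(u)\ge c_0m(u)\}$:

(i) if $\mathcal S<\infty$, then
$$P(\zeta\le S+2u\mid\mathcal F_S)\ge \frac{c\,m(u)}{\sum_{k\ge0}m(2^{-k}u)}>0;$$

(ii) if $Y$ is conservative, then
$$E[M_S-M_{S+2u}\mid\mathcal F_S]\ge c\,m(u).$$

*Proof.* **Step 1: a fast rise speeds up the clock $\langle M\rangle$.**

Suppose $v'\le v$, $s+v'<\zeta$, and $M\ge M_s-a$ on $[s,s+v']$. Integrating (5) gives
$$\int_s^{s+v'}Y_r\,dr=\int_0^{v'}g_s(z)\,dz+\int_0^{v'}K(v'-z)(X_{s+z}-X_s)\,dz.$$
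By (6),
$$\frac1{v'}\int_s^{s+v'}Y_r\,dr\ge K(v')\Big(\frac{v'}{4v}A_s(v)-2a-2\mu_-v'\Big).\tag{8}$$

If this average is at least $\bar y$, then
$$\langle M\rangle_{s+v'}-\langle M\rangle_s\ge cv'\sigma(\bar y)^2,$$
where $c$ depends only on $\sigma$ and a positive lower bound for $\bar y$. Indeed, the times when $Y\ge\bar y/2$ contribute at least $\bar y/2$ to the average, and $\sigma(y)^2/y\ge c\sigma(\bar y)^2/\bar y$ for $y\ge\bar y/2$.

Fix $\gamma'\in(1,\gamma)$, and note that $m(v)/v\to\infty$ as $v\to0$. For small $u_*$ we obtain two estimates, valid on time intervals ending before $\zeta$.

**(I)** Put $a=c_0m(u)/32$. If $M\ge M_S-a$ on $[S,S+u]$, then $\langle M\rangle$ increases there by at least $c_1m(u)^2$. The constant $c_1$ depends on $c_0$.

**(II)** Let $0\le s-s'\le v\le4u_*$ and $M_s-M_{s'}=x\,m(v)$, with $x\ge1$. Then $A_s(v)\ge xm(v)/2$. If also $M\ge M_s$ on $[s,s+v/8]$, then $\langle M\rangle$ increases there by at least
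$$c_2x^{2\gamma'}m(v)^2=c_2x^{2\gamma'-2}(M_s-M_{s'})^2 .$$

For (I), inequality (8) gives $\bar y=cc_0\ell(u)$. For (II), the bound on $A_s(v)$ comes from (6). Then (8) with $a=0$ gives $\bar y=cx\ell(v)$, and Potter's bound applies.

**Step 2: good Bessel paths.**

Let $a+\hat B$ be a three-dimensional Bessel process started at $a$. Given positive numbers $\Delta_k$, put $h_k=\sum_{j<k}\Delta_j$. Let $q_0=0$, and for $k\ge1$ let $q_k$ be the last time that $\hat B=h_k$. Write $h_\infty,q_\infty$ for the limits.

For $k\ge1$ we have $\hat B\ge h_k$ after $q_k$. By the last-passage decomposition [RY, VI.3 and VII.4], the variables
$$\chi_k=(q_{k+1}-q_k)/\Delta_k^2,\qquad k\ge1,$$
are independent of each other and of $q_1$. Each has the law of the Brownian hitting time of 1, so $P(\chi_k\ge x)\le x^{-1/2}$.

Put $q(t)=\langle M\rangle_{S+t}-\langle M\rangle_S$. For two choices of $(\Delta_k)$, we construct a set $\mathcal G$ of paths $\hat B$ on which the following statement is impossible:
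$$\zeta>S+2u,\quad\text{and}\quad M_{S+t}-M_S=\hat B_{q(t)}\ \text{ whenever }t\le2u\text{ and }q(t)\le q_\infty.\tag{9}$$
The probability of $\mathcal G$ will be at least some $p_0>0$ independent of $u$.

In both cases $\Delta_0=\Lambda m(u)$ for a large constant $\Lambda$. The set $\mathcal G$ is the intersection of $\{q_1<c_1m(u)^2\}$ with an event of probability at least $\frac12$ determined by $(\chi_k)$. Scaling and independence then provide $p_0$.

Assume (9) and $\hat B\in\mathcal G$. Let $t_k=\inf\{t:q(t)=q_k\}$ and $d_k=t_{k+1}-t_k$. Estimate (I) gives $d_0\le u$. For $k\ge1$, we have $M_{S+t}\ge M_{S+t_k}$ while $t_k\le t\le t_{k+1}\wedge2u$. Thus (II), applied at $s=S+t_k$, gives $d_k\le v/8$ whenever $t_k+v/8\le2u$ and the lower bound in (II) exceeds $\Delta_k^2\chi_k$.

*Choice for (ii).* Take $D\ge1$ with $m(8^{-k}u)\le D^km(u)$ for all $k$ and $u\le u_*$. Put $\Delta_k=\Lambda(2D)^km(u)$, and require
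$$\chi_k<c_2(2D)^{-2}(\Lambda2^{k-1})^{2\gamma'-2}\quad\text{for all }k\ge1 .$$
This has probability at least $\frac12$ for large $\Lambda$. Apply (II) with $s'=S+t_{k-1}$ and $v=8^{1-k}u$, so that $x\ge\Lambda2^{k-1}$. By induction, $d_k\le8^{-k}u$.

*Choice for (i).* Put $\Delta_k=\Lambda m(2^{-k}u)$, so that $h_\infty<\infty$. A large value of $\chi_k$ will now be absorbed by using several earlier rises together.

Recall that $m$ is almost increasing. If $1\le i\le k$ and $v\le8\cdot2^{-k}u$, then
$$h_k-h_{k-i}\ge ci\Delta_k\ge c'i\Lambda m(v).$$
Suppose also that $t_k-t_{k-i}\le v$. For large $\Lambda$, estimate (II) then applies with $s'=S+t_{k-i}$, and its lower bound is at least $c_3\Lambda^{2\gamma'-2}i^{2\gamma'}\Delta_k^2$.

Let $i_k$ be the least integer $i\ge1$ with $c_3\Lambda^{2\gamma'-2}i^{2\gamma'}>\chi_k$. The $i_k$ are i.i.d., and for large $\Lambda$,
$$E(i_k-1)\le C\Lambda^{1-\gamma'}\sum_{i\ge1}i^{-\gamma'}\le\tfrac14 .$$
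Put $N_k=\sum_{j=1}^k(i_j-1)$, and require $N_k\le k/2$ for all $k$. By the maximal inequality for i.i.d. averages, this has probability at least $\frac12$. It implies $i_k\le k$ and
$$D_k:=8^{-k}16^{N_k}u\le2^{-k}u.$$

We claim that $d_k\le D_k$. This holds for $k=0$. If it holds below $k$, then, using $i_k\le2^{i_k-1}$,
$$t_k-t_{k-i_k}\le i_k\,8^{i_k-k}16^{N_{k-1}}u\le8D_k .$$
Apply (II) with $v=8D_k$ and $i=i_k$. This gives $d_k\le D_k$.

For both choices, all the time intervals used lie in $[S,S+2u]$, since $\sum_k2^{-k}u=2u$. Each application of (II) also gives $A_s(v)\ge m(v)/2$, and hence $\sup_{[s-v,s]}Y\ge c\ell(v)$. As $v\to0$ along the construction, $Y$ is unbounded before $S+2u$. This contradicts (9).

**Step 3: from Bessel paths to Brownian paths.**

On an extension of the probability space, write $M_{S+t}-M_S=B_{q(t)}$, where $B$ is a Brownian motion independent of $\mathcal F_S$. Let $\varrho$ be its exit time from $(-a,R)$, and let $U=\{B_\varrho=R\}$. Then $P(U)=a/(a+R)$.

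Given $U$, the process $a+B$ up to $\varrho$ is a three-dimensional Bessel process stopped at $a+R$. Continue it independently to obtain $a+\hat B$.

For (i), choose $R$ so that $(a+h_\infty)/(a+R)=p_0/2$. This ratio is the probability that $\hat B$ returns to $h_\infty$ after $\varrho$. So, given $U$, with probability at least $p_0/2$ we have both $\hat B\in\mathcal G$ and $q_\infty\le\varrho$. Step 2 then forces $\zeta\le S+2u$. The resulting probability is at least $\frac{p_0^2}4\frac a{a+h_\infty}$, which proves (i).

For (ii), Step 2 forces $q(2u)>\varrho$ on $U\cap\{\hat B\in\mathcal G\}$. Let $S_R$ be the first time after $S$ at which $M-M_S=R$. By Lemma 5, $M$ is bounded below by a constant on each bounded time interval. Optional stopping therefore gives
$$E[(M_S-M_{S+2u})1_{\{S_R>S+2u\}}\mid\mathcal F_S]=R\,P(S_R\le S+2u\mid\mathcal F_S)\ge\frac{p_0aR}{a+R}.$$
Let $R\to\infty$ to obtain (ii). ∎

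## 5. A peak carries mass on many scales

In this section we assume (P), (R) and $\limsup|\kappa|\le1$. For use in Section 7, we allow the noise coefficient in (1) to be $\nu\sigma$ with $0<\nu\le1$. The function $\kappa$ and all scales are still computed from $\sigma$.

For all $k$ beyond some $k_0$,
$$\sup_{[0,y_k]}|\mu|\le2y_ku_k^{-\alpha},\qquad\sup_{[0,y_k]}\sigma\le2y_ku_k^{-H}.\tag{10}$$

Write $X^\lambda=\int1_{\{s<\zeta,\ Y_s\le\lambda\}}dX_s$. The next lemma requires no control of the noise above level $\lambda$.

**Lemma 8 (Harnack inequality).** There is $\delta=\delta(H)>0$ with the following property. Suppose that
$$|I_{X^\lambda}(t-u,r)|\le\delta\lambda\quad\text{for all }r\in[t-u,t].\tag{11}$$
If $t'\in[t-u/2,t]$, $t'<\zeta$ and $Y_{t'}\ge\lambda$, then $Y>\delta\lambda$ on $[t-u/2,t']$.

*Proof.* Take $\delta<1/3$, and put
$$w_r=Y_r-I_{X^\lambda}(t-u,r)1_{\{r>t-u\}}+\delta\lambda .$$
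Then $0\le Y\le w\le Y+2\delta\lambda$. The driver $F$ of $w$ is locally constant on $\{r>t-u:Y_r<\lambda\}$.

Near such a point $r$, formula (5) shows that $w$ is smooth, and that $w_r=g^w_{r-h}(h)$ for small $h$. Divide the difference of the two sides by $h^\alpha$ and let $h\to0$. This gives
$$\int_0^\infty(w_{r-x}-w_r)x^{-1-\alpha}dx=0.\tag{12}$$

Suppose that $Y_s\le\delta\lambda$ for some $s\in[t-u/2,t']$, so that $w_s\le3\delta\lambda$. Fix $v\le u/2$, and let $r$ minimise
$$w_r+6\delta\lambda(s-r)/v\quad\text{over }[s-v,s].$$
Then $w_r\le3\delta\lambda$ and $s-r\le v/2$, so (12) holds at $r$. By minimality, $w_{r-x}-w_r\ge-6\delta\lambda x/v$ for $x\le v/2$. Hence (12) gives
$$\int_v^\infty w_{s-z}z^{-1-\alpha}dz\le\int_{v/2}^\infty w_{r-x}x^{-1-\alpha}dx\le C\delta\lambda v^{-\alpha}.$$

This holds for every $v\le u/2$. Since $\frac1{v+z}\le\frac{\min(v,z)}{vz}$, it follows that
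$$g_s^w(v)\le Cv^{\alpha-1}\int_0^v\!\int_x^\infty w_{s-z}z^{-1-\alpha}dz\,dx\le C\delta\lambda .$$

Let $r'\le t'$ be the first time after $s$ at which $Y=\lambda$. The driver $F$ is constant on $[s,r']$. Therefore
$$\lambda\le w_{r'}=g^w_s(r'-s)\le C\delta\lambda,$$
which is impossible for small $\delta$. ∎

Given $\epsilon\in(0,1)$, call level $k$ **calm at $t$** if (11) holds with $\lambda=y_k$ and $u=\epsilon u_k$.

**Lemma 9.** For each $\vartheta\in(0,1)$ there is $\epsilon=\epsilon(H,\vartheta)$ with the following property. Fix $t$ and $k_0\le j\le n$. Let $\mathcal N$ be the number of levels in $[j,n]$ that are not calm at $t$. Then
$$E[\vartheta^{-\mathcal N}\mid\mathcal F_{t-\epsilon u_j}]\le2^{n-j+1}.$$

*Proof.* By (10), the drift contributes at most $C\epsilon^\alpha y_k$ to the left side of (11). Take $\epsilon$ small enough that this is at most $\delta y_k/2$.

Let $J_i=[t-\epsilon u_i,t-\epsilon u_{i+1}]$ for $i<n$, and let $J_n=[t-\epsilon u_n,t]$. Let $\xi_{k,i}$ be the variable in (3) for the martingale part of $X^{y_k}$ on $J_i$, with $\bar\sigma=2y_ku_k^{-H}$.

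Hölder seminorms are subadditive over adjacent intervals. So (2) gives
$$1_{\{k\text{ not calm}\}}\le C\epsilon^H\sum_{i=k}^n4^{-(i-k)(1/2-\eta)}\xi_{k,i}.$$
Summing over $k$ yields $\mathcal N\le C\epsilon^H\sum_{i=j}^n\bar\xi_i$, where $\bar\xi_i$ is a deterministic convex combination of the $\xi_{k,i}$ with $j\le k\le i$.

Each $\bar\xi_i$ is measurable at the right endpoint of $J_i$, and $E[e^{\bar\xi_i}\mid\mathcal F_{t-\epsilon u_i}]\le C$. For small $\epsilon$, Jensen's inequality bounds the conditional expectation of $\vartheta^{-C\epsilon^H\bar\xi_i}$ by 2. Successive conditioning finishes the proof. ∎

Now fix $\vartheta\le64^{-2}$, small enough that the ratios of successive terms of both $(u_k)$ and $(u_k/m_k)$ are at least $4\vartheta$. Fix the corresponding $\epsilon$.

Let $\mathbb T_n=\epsilon u_{2n+1}\mathbb Z$. This grid has $O(16^n)$ points in $[0,T]$. At any one point, the probability that more than half the levels in $(n,2n]$ are not calm is at most $2^n\vartheta^{n/2}\le32^{-n}$. By Borel–Cantelli, almost surely, for every $T$ and all large $n$,
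$$\text{at each }t\in\mathbb T_n\cap[0,T],\text{ at least }n/2\text{ levels in }(n,2n]\text{ are calm.}\tag{13}$$

**Proposition 10.** If $\mathcal S=\infty$, then $\int_0^\zeta\mu^+(Y)dt=\infty$ a.s. on $\{\zeta<\infty\}$.

*Proof.* Work on $\{\zeta<T-1\}$. Let $n$ be large, and let $t'<\zeta$ satisfy $Y_{t'}\ge y_{2n}$. Let $t$ be the first point of $\mathbb T_n$ with $t\ge t'$.

For each $k\in(n,2n]$ that is calm at $t$, Lemma 8 gives $Y>\delta y_k$ on $[t'-\epsilon u_{k+1},t']$. So the interval $[t'-\epsilon u_{k+1},t'-\epsilon u_{k+2}]$ contributes at least $cm_k$ to $A_{t'}(1)$. These intervals have disjoint interiors for different $k$.

Apply this and (13) to each $n=2^i$ with $i_0\le i\le N$. Here $i_0$ is random but does not depend on $t'$. If $Y_{t'}\ge y_{2^{N+1}}$, then
$$A_{t'}(1)\ge c\sum_{i=i_0}^N2^i\min_{2^i<k\le2^{i+1}}m_k .$$
The right side diverges as $N\to\infty$, because $(m_k)$ is almost monotone and $\sum m_k=\infty$. Thus $A_t(1)$ is unbounded before $\zeta$, and Lemma 5 gives the claim. ∎

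We also need an occupation bound. Put $c_0=\delta(\epsilon/4)^{1-\alpha}/\Gamma(2-\alpha)$ and
$$V_k(t)=\{t<\zeta,\ A_t(u_k)\ge c_0m_k\}.$$
Increase $k_0$ so that, for $k\ge k_0$, the event $V_k(t)$ is empty when $t\le0$, and $c_0m_k\ge\sqrt{u_k}$. When applying Proposition 7, we also require $u_{k_0}\le u_*$.

Let $S_1$ be the first time that $V_k$ holds. Let $S_{i+1}$ be the first such time at or after $S_i+2u_k$. Let $Q_k(T)$ be the number of these times in $[0,T]$.

**Lemma 11.** For $n\ge k_0$,
$$\Pi_n(T):=E\int_0^{T\wedge\zeta}1_{\{Y_t\ge y_n\}}dt\le2\sum_{k=k_0}^n(2\vartheta)^{n-k}u_k\,EQ_k(T)+T(2\vartheta)^{n-k_0+1}.$$

*Proof.* Suppose $t<\zeta$ and $Y_t\ge y_n$. Let $k$ be the largest level in $[k_0,n]$ that is calm at $t$, if there is one. By Lemma 8, the event $V_k(t-\epsilon u_{k+1})$ holds.

That event belongs to $\mathcal F_{t-\epsilon u_{k+1}}$. Given this σ-field, Lemma 9 bounds the probability that none of the levels $k+1,\dots,n$ is calm by $(2\vartheta)^{n-k}$. Including the case with no calm level, we obtain
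$$P(t<\zeta,\ Y_t\ge y_n)\le\sum_{k=k_0}^n(2\vartheta)^{n-k}P(V_k(t-\epsilon u_{k+1}))+(2\vartheta)^{n-k_0+1}.$$
Integrate in $t$. The times in $[0,T]$ at which $V_k$ holds are covered by $Q_k(T)$ intervals of length $2u_k$. ∎

## 6. Proof of Theorem 1(a)

We may assume $\varepsilon_0<1$.

### The case $\mathcal S=\infty$

By comparison, we may replace $\mu$ by $\mu^+$. First consider the truncated drift $\mu\wedge N$. By Proposition 10, its solution is conservative. For this solution, put
$$\Psi(T)=E\int_0^T(\mu\wedge N)(Y_t)\,dt\le NT.$$
The constants below do not depend on $N$ or $T$.

By Lemma 5, $M$ is a supermartingale and $-EM_{T+1}\le C(T+1)+\Psi(T+1)$. Apply Proposition 7(ii) at each $S_i\le T$ and add the inequalities. The intervals $[S_i,S_i+2u_k]$ do not overlap, so optional sampling gives
$$c\,m_kEQ_k(T)\le-EM_{T+1}\le C(T+1)+\Psi(T+1).$$
Lemma 11 and the choice of $\vartheta$ now yield
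$$\Pi_n(T)\le C\frac{u_n}{m_n}\big(T+1+\Psi(T+1)\big).$$

The hypothesis on $\kappa$ gives
$$\frac{u_n}{m_n}\sup_{[0,y_{n+1}]}\mu\le Cy_n^{-\varepsilon_0},$$
which is summable in $n$. Split $\Psi(T)$ according to whether $Y<y_{n_0}$, or $y_n\le Y<y_{n+1}$ for some $n\ge n_0$. For a sufficiently large fixed $n_0$, we obtain
$$\Psi(T)\le C(T+1)+\tfrac12\Psi(T+1).$$
Iterate this inequality. Since $2^{-j}\Psi(T+j)\to0$, it follows that $\Psi(T)\le C(T+1)$, uniformly in $N$.

The truncated and untruncated solutions agree until $\mu(Y)$ reaches $N$. By monotone convergence, the untruncated solution satisfies $E\int_0^{T\wedge\zeta}\mu(Y)dt<\infty$ for every $T$. Proposition 10 gives $\zeta=\infty$ a.s.

### The case $\mathcal S<\infty$

Let $\mu_0$ be a Lipschitz function that equals $\mu$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $Y$ now solve (1) with drift $\mu_0$.

For small $u$ we have $A_0(u)=x_0u^{1-\alpha}/\Gamma(2-\alpha)\ge\sqrt u$. Apply Proposition 7(i) with $S=0$ and with $A_0(u)/m(u)$ in place of $c_0$. This shows that $Y$ is explosive.

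Put $h=(\mu-\mu_0)/\sigma$, with $h=0$ on $(-\infty,1]$. By Lemma 4, it remains to show that
$$\int_0^\zeta h(Y_t)^2dt<\infty\quad\text{a.s. on }\{\zeta\le T\}.$$

If $\gamma=\gamma_c$, then $y\tau(y)^{-\alpha}$ and $\sigma(y)^2$ have the same index of regular variation. Hence $|h|\le C\sigma$. The claim follows because $\langle M\rangle_\zeta<\infty$, by Lemma 5.

If $\gamma>\gamma_c$, then $\sum_km(2^{-k}u)\le Cm(u)$. By Proposition 7(i), each $S_i\le T$ is followed by explosion within time $2u_k$ with conditional probability at least $c$. Thus $EQ_k(T)\le1/c$, and Lemma 11 gives $\Pi_n(T)\le C_Tu_n$. For $y\ge2$,
$$h(y)^2=\kappa(y)^2/\tau(y)\le Cy^{-2\varepsilon_0}/\tau(y).$$
Therefore
$$E\int_0^{T\wedge\zeta}h(Y_t)^2dt\le C_T\Big(1+\sum_{n\ge k_0}y_n^{-2\varepsilon_0}\Big)<\infty .\qquad∎$$

## 7. Proof of Theorem 1(c)

The drift is bounded above on $[0,\infty)$. If $\mathcal S=\infty$, the result follows from part (a) by comparison with a constant drift. So assume $\mathcal S<\infty$.

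The process $Y_{at}$ solves (1) with coefficients $(a^\alpha\mu,a^H\sigma)$. Take $a^\alpha=1/\kappa^*$ and use comparison. It then suffices to treat coefficients $(\mu,\nu\sigma)$ with
$$\mu(y)=-y\tau(y)^{-\alpha}\quad\text{for large }y,$$
where $\nu$ is small, depending only on $H$ and $\sigma$. Section 5 applies to this equation.

For large $y$, the ratio $\sigma^2/|\mu|=y\tau^{1-\alpha}$ is almost decreasing. So for large $i$,
$$\sigma(y)^2\le Cm_i|\mu(y)|\quad\text{for }y\ge y_i.\tag{14}$$

Let $\zeta_n$ be the hitting time of $y_{2n}$. For $t\in\mathbb T_n$ and $k_0\le i\le2n$, put
$$J_i=[t-\epsilon u_i,t-\epsilon u_{i+1}],\qquad \omega_i=y_i^{-1}\int_{J_i}1_{\{s\le\zeta_n\}}K(t-s)\,dX_s .$$

Fix $\Lambda\ge1$, and let $a_s=\Lambda K(t-s)/y_i$. On $J_i$ we have $a_s\le C\Lambda/m_i$. We claim that, for $\nu$ small depending on $\Lambda$, and then for $k_0$ large,
$$a_s\mu(y)+\tfrac12a_s^2\nu^2\sigma(y)^2\le1/u_i\qquad(s\in J_i,\ y\ge0).$$
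For $y\ge y_i$, the left side is nonpositive by (14). For $y\le y_i$, it is at most $C\Lambda\sup\mu^+/m_i+C\Lambda^2\nu^2/u_i$, by (10). Since $u_i/m_i\to0$, the claim follows.

The exponential supermartingale inequality now gives $E[e^{\Lambda\omega_i}\mid\mathcal F_{t-\epsilon u_i}]\le e$. Hence $E[e^{\Lambda\omega_i^+}\mid\mathcal F_{t-\epsilon u_i}]\le4$, and
$$P\Big(\sum_{i=k_0}^{2n}\omega_i^+>6n/\Lambda\Big)\le16^ne^{-6n}.$$
Since $e^6>256$, Borel–Cantelli shows that, almost surely, for all large $n$,
$$\sum_{i=k_0}^{2n}\omega_i^+\le6n/\Lambda\quad\text{at every }t\in\mathbb T_n\cap[0,T].\tag{15}$$

Suppose $\zeta<T-1$, and let $t$ be the first point of $\mathbb T_n$ with $t\ge\zeta_n$. For $k\le2n$, put
$$G_k=g_{t-\epsilon u_{k+1}}(\epsilon u_{k+1})\ge0.$$
Since $t-\epsilon u_{2n+1}\le\zeta_n$, we have
$$G_k=G_{k_0-1}+\sum_{i=k_0}^ky_i\omega_i .$$
By Lemma 5, $G_{k_0-1}$ stays bounded as $n\to\infty$.

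If $k\in(n,2n]$ is calm at $t$, Lemma 8 gives $Y>\delta y_k$ on $[t-2\epsilon u_{k+1},t-\epsilon u_{k+1}]$. Formula (5) then gives $G_k\ge cy_k$. Combining (13), (15) and the geometric growth of $(y_k)$, we obtain
$$\frac{cn}2\le\sum_{k=n+1}^{2n}\frac{G_k}{y_k}\le o(1)+C\sum_{i=k_0}^{2n}\omega_i^+\le o(1)+\frac{6Cn}\Lambda .$$
The constants $c$ and $C$ depend only on $H$ and $\sigma$. Choosing $\Lambda>12C/c$ at the outset gives a contradiction. Hence $\zeta=\infty$ a.s. ∎

## References

[ALP] E. Abi Jaber, M. Larsson, S. Pulido, Affine Volterra processes, *Ann. Appl. Probab.* 29 (2019).

[BGT] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BP] A. Bondi, S. Pulido, Feller's test for explosions of stochastic Volterra equations, arXiv:2406.13537.

[BX] E. Bayraktar, H. Xing, Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions, arXiv:2611.07083.

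[BY] H. Brunner, Z. Yang, Blow-up behavior of Hammerstein-type Volterra integral equations, *J. Integral Equations Appl.* 24 (2012).

[CS] L. Caffarelli, L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, *Comm. Pure Appl. Math.* 62 (2009).

[ELY] K. D. Elworthy, X.-M. Li, M. Yor, The importance of strictly local martingales; applications to radial Ornstein–Uhlenbeck processes, *Probab. Theory Related Fields* 115 (1999).

[G] P. Gassiat, On the martingale property in the rough Bergomi model, *Electron. Commun. Probab.* 24 (2019).

[GJJ] J. Guyon, T. Jeannin, B. Jourdain, The martingale property in Volterra volatility models, arXiv:2610.32684.

[GJR] J. Gatheral, P. Jusselin, M. Rosenbaum, The quadratic rough Heston model and the joint S&P 500/VIX smile calibration problem, *Risk* (2020).

[MU] A. Mijatović, M. Urusov, On the martingale property of certain local martingales, *Probab. Theory Related Fields* 152 (2012).

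[Mu] C. Mueller, The critical parameter for the heat equation with a noise term to blow up in finite time, *Ann. Probab.* 28 (2000).

[RL] Rough log-normal stochastic volatility with quadratic drift: second-moment stability and the martingale property under positive correlation, arXiv:2611.32791.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[Sa] M. Salins, Solutions to the stochastic heat equation with polynomially growing multiplicative noise do not explode in the critical regime, *Ann. Probab.* 53 (2025).
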